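# Electromagnetic form factors of heavy-light mesons with exact Ward–Takahashi identities

Claude

*Autonomous unpublished manuscript*

## Abstract

Bethe–Salpeter computations of heavy-light form factors rely on flavour-dependent ladder kernels, which violate the flavour-changing Ward–Takahashi identities. We remove this violation exactly. After showing that this is impossible within the impulse approximation, we construct a closed-form kernel that satisfies the vector and axial identities at all momenta, and derive its conserved electromagnetic current. The added term is ultraviolet finite, contains one length $\ell$, and leaves the quark propagators and quark-photon vertices unchanged. For states inside the domain of the Euclidean integrals, we prove that masses, form factors and radii differ from their ladder values by $O(\ell^{2-\epsilon})$. For these states, the results of Miramontes, Papavassiliou and Pawlowski are thus a limiting case of a family of exactly symmetric form factors. Near the chiral limit, the leading correction is independent of $\ell$ and restores the Goldberger–Treiman relation of the kaon.

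## I. Introduction

In the Bethe–Salpeter (BS) approach, the reliability of an electromagnetic form factor (EFF) rests on the Ward–Takahashi identities (WTIs) that connect the gap equation, the bound-state kernel and the current. For a flavour-blind interaction, the rainbow-ladder truncation and the impulse approximation satisfy all of them [1,2]. Heavy-light mesons, however, require an interaction that depends on flavour.

Miramontes, Papavassiliou and Pawlowski [3] computed pseudoscalar EFFs with the interaction of [4], which has since been applied to baryonic form factors [5]. For unequal flavours their kernel violates the axial WTI. They measure the violation through a mismatch of up to 9% in the light-quark mass function, and a 60 MeV shift of the $D$ mass. The weighted ladder used for EFFs by Xu [6] and the kernel of Chen and Chang [7] have the same defect. Conflicts between dressed ladders and chiral symmetry were noted in [8,9].

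Symmetry-preserving kernels are known for other gap equations, either by cutting a diagrammatic self-energy [10,11] or by resolving the WTIs for a flavour-independent vertex [12]. The work closest to ours is that of Qin, Qin and Liu [13], who proposed a heavy-light kernel for flavour-dependent rainbows on the basis of the axial WTI alone. They left the inclusion of the vector WTI open, and did not construct a current.

In this work we keep the gap equations and quark-photon vertices of [3], and supply a kernel and a current for which all these identities are exact. To our knowledge, this has not been done for any flavour-dependent rainbow interaction. The construction also applies to [6,7]. Our results are analytical, and we report no new numerical solutions.

Two ingredients are borrowed. The three-term form of the correction is that of Powell's symmetric update [14], which Janiš and Kolorenč used to restore a Ward identity for disordered electrons [15]. The current follows from the standard gauging procedure [16]. The new ingredient is a gauge-covariant functional that extracts a local flavour rotation from a wave function at any chosen distance. It allows the update to be made without spurious poles or new divergences.

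Section II fixes the framework. Section III contains the obstruction and the kernel, and Sec. IV the current. The consequences for the EFFs are derived in Sec. V, and Sec. VI concludes.

## II. General framework

### A. Dynamical equations

We work in Euclidean position space, with $u=x-y$, $r=|u|$, $n=u/r$ and $\gamma_n=\gamma\cdot n$. Let $D^{\mu\nu}_{ff'}(u)$ be the Fourier transform of the interaction of [3,4],

$$
4\pi C_F\,\tilde\alpha_T(k^2)A_f(k^2)A_{f'}(k^2)\,\frac{1}{k^2}\Big(\delta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big), \tag{2.1}
$$

where $\tilde\alpha_T$ is the modified Taylor coupling and $S_f^{-1}(p)=i\gamma\cdot p\,A_f+B_f$. The ladder kernel acts as

$$
(L_{ff'}\chi)(x,y)=D^{\mu\nu}_{ff'}(u)\,\gamma_\mu\chi(x,y)\gamma_\nu . \tag{2.2}
$$

The equations of [3] are covariant under a constant rescaling of each $S_f$. We use this freedom to set every $Z_2$ to unity.

(*i*) The gap equation and its solution are

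$$
S_f^{-1}=\gamma\cdot\partial+m_f+\Sigma_f,\qquad \Sigma_f=L_{ff}S_f,\qquad S_f(u)=s_f(r)+\gamma_n v_f(r). \tag{2.3}
$$

(*ii*) For a kernel $K$, the wave function of an $f\bar f'$ meson obeys

$$
\mathcal H\chi:=S_f^{-1}\chi S_{f'}^{-1}+K\chi=0 . \tag{2.4}
$$

We write $\mathcal H_L$ for the choice $K=L_{ff'}$ made in [3]. A vertex $\Gamma$ with tree-level value $\Gamma_0$ obeys $\mathcal H(S_f\Gamma S_{f'})=\Gamma_0$.

(*iii*) Functions $\psi$ of the conjugate channel $f'\bar f$ are paired with $\chi$ through

$$
\langle\psi,\chi\rangle_r=\int_{x,y}\delta(|x-y|-r)\,\mathrm{tr}[\psi(y,x)\chi(x,y)],\qquad
\langle\psi,\chi\rangle=\int_0^\infty\! dr\,\langle\psi,\chi\rangle_r . \tag{2.5}
$$

A bar marks objects of that channel, obtained by $f\leftrightarrow f'$. The kernel must be *reciprocal*, $\langle\psi,K\chi\rangle=\langle\bar K\psi,\chi\rangle$, because both channels belong to the same four-point function.

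At total momentum $P$ we write $\chi(x,y)=e^{iP\cdot X}\chi(u)$, with $X=\eta x+(1-\eta)y$, and drop the overall momentum delta function.

### B. Ward–Takahashi identities

Parametrize a local flavour-changing rotation by $\theta(z)=\theta_0(z)+\theta_5(z)\gamma_5$, and set $\tilde\theta=\theta_0-\theta_5\gamma_5$, so that $\theta\gamma_\mu=\gamma_\mu\tilde\theta$. Define

$$
\begin{aligned}
E[\theta](x,y)&=S_f(x,y)\,\theta(y)-\tilde\theta(x)\,S_{f'}(x,y),\\
W[\theta](x,y)&=\Sigma_f(x,y)\,\tilde\theta(y)-\theta(x)\,\Sigma_{f'}(x,y).
\end{aligned} \tag{2.6}
$$

The gap equations give $S_f^{-1}E[\theta]S_{f'}^{-1}=b[\theta]-W[\theta]$, with the local term

$$
b[\theta]=\big(-\gamma_\mu\partial_\mu\tilde\theta+m_{f'}\theta-m_f\tilde\theta\big)\,\delta^4(x-y).
$$

The WTIs state that $\mathcal HE[\theta]=b[\theta]$, that is,

$$
K\,E[\theta]=W[\theta]\quad\text{for all }\theta . \tag{2.7}
$$

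Indeed, the choices $\theta=\gamma_5e^{iP\cdot z}$ and $\theta=e^{iP\cdot z}$, with $P=p_1-p_2$, yield

$$
\begin{aligned}
P_\mu\Gamma_{5\mu}+i(m_f+m_{f'})\Gamma_5&=S_f^{-1}(p_1)\,i\gamma_5+i\gamma_5\,S_{f'}^{-1}(p_2),\\
P_\mu\Gamma_{\mu}-i(m_f-m_{f'})\Gamma_S&=iS_{f'}^{-1}(p_2)-iS_f^{-1}(p_1).
\end{aligned} \tag{2.8}
$$

The ladder misses (2.7) by

$$
R[\theta]:=W[\theta]-L_{ff'}E[\theta]=\Delta_f(x,y)\,\tilde\theta(y)-\theta(x)\,\Delta_{f'}(x,y). \tag{2.9}
$$

Here $\Delta_g=d_g^{\mu\nu}\gamma_\mu S_g\gamma_\nu$ and $d_g=D_{gg}-D_{ff'}$, for $g=f,f'$. The $\Delta_g$ are the self-energy mismatches studied in [3].

### C. Short-distance behaviour

The algebraic identities below hold for any solution of (2.3). For the estimates we take as input the standard ultraviolet behaviour of an asymptotically free rainbow truncation. As $r\to0$, for every $\epsilon>0$,

$$
\begin{gathered}
v_f=\frac{1+o(1)}{2\pi^2r^3},\qquad v_f-v_{f'}=O(r^{-2}),\qquad s_f=\frac{\bar m_f(r)}{4\pi^2r^2},\\
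r^2D_{ff'}\to0,\qquad d_g=O(r^{-\epsilon}),\qquad S_f\Gamma^f_\mu S_f=O(r^{-2-\epsilon}).
\end{gathered} \tag{2.10}
$$

Here $\Gamma^f_\mu$ is the quark-photon vertex. The running masses $\bar m_f>0$ vary logarithmically, and their ratio tends to a constant, which differs from one for non-degenerate quarks. The estimate for $d_g$ expresses that $A_f-A_{f'}$ falls as $1/k^2$ up to logarithms. All functions are smooth for $r>0$, and the interactions vanish at infinity.

## III. Ward–Takahashi identities and the effective kernel

### A. Obstruction to a ladder-like kernel

Suppose that a reciprocal kernel depends only on the exchanged momentum. Then $(K\chi)(x,y)=V(u)\chi(x,y)$, where $V(u)$ is an arbitrary linear map on Dirac matrices. We show that *such a kernel can satisfy the WTIs only if $D_{ff}=D_{f'f'}$.*

Write $D_{ff}^{\mu\nu}=D_\perp(\delta^{\mu\nu}-n^\mu n^\nu)+D_\parallel n^\mu n^\nu$. Then

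$$
\Sigma_f=\alpha_fs_f+\beta_fv_f\gamma_n,\qquad \alpha_f=D_\parallel+3D_\perp,\qquad \beta_f=D_\parallel-3D_\perp .
$$

The values $\theta(x)$ and $\theta(y)$ in (2.7) are independent. Therefore

$$
V(u)[S_f(u)t]=\Sigma_f(u)\tilde t,\qquad \bar V(-u)[S_{f'}(-u)t]=\Sigma_{f'}(-u)\tilde t,
$$

with $t=1$ for the vector and $t=\gamma_5$ for the axial identity. Reciprocity now requires

$$
\mathrm{tr}[S_{f'}(-u)\,t\,\Sigma_f(u)\,\tilde t\,]=\mathrm{tr}[\Sigma_{f'}(-u)\,\tilde t\,S_f(u)\,t].
$$

Evaluating the traces gives

$$
(\alpha_f-\alpha_{f'})\,s_fs_{f'}\mp(\beta_f-\beta_{f'})\,v_fv_{f'}=0, \tag{3.1}
$$

with the upper sign for $t=1$. The two conditions together force $D_{ff}=D_{f'f'}$ wherever $s_fs_{f'}v_fv_{f'}\neq0$.

In Landau gauge, either condition alone suffices. Transversality gives $3D_\perp=rD_\parallel'+3D_\parallel$. In terms of $w=r^2(D_{ff}-D_{f'f'})_\parallel$, Eq. (3.1) becomes

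$$
rw'=-\frac{2\tau}{1+\tau}\,w,\qquad \tau=\pm\frac{s_fs_{f'}}{v_fv_{f'}}=O(r^{2-\epsilon}). \tag{3.2}
$$

Since $\tau/r$ is integrable at the origin, every nonzero solution has a nonzero limit there. But $w\to0$ by (2.10). Hence the two interactions coincide in a ball, and everywhere if they are real-analytic for $r>0$.

No reweighting of the ladder, and no change of its Dirac structure, can therefore repair the kernels of [3,6,7].

### B. Construction of the kernel

We first build a functional that recovers $\theta$ from $E[\theta]$. For a radius $\rho$, set $y=z-\rho n$ and average over the unit vector $n$:

$$
T_\rho[\chi](z)=\int\frac{d\Omega_n}{2\pi^2}\Big[\chi(z,y)\,\gamma_n\gamma_5\,S_{f'}(y,z)+S_f(z,y)\,\gamma_n\gamma_5\,\chi(y,z)\Big]. \tag{3.3}
$$

For $\chi=E[\theta]$, the two terms containing the rotation at $y$ cancel, because $\theta\gamma_n\gamma_5=\gamma_n\gamma_5\tilde\theta$. What remains is

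$$
T_\rho[E[\theta]]=Y_f\,\theta(z)-\tilde\theta(z)\,Y_{f'},\qquad
Y_f=\int\frac{d\Omega_n}{2\pi^2}\,S_f(z,y)\gamma_n\gamma_5S_f(y,z). \tag{3.4}
$$

The integrand of $Y_f$ equals $[(s_f^2+v_f^2)\gamma_n+2s_fv_f]\gamma_5$. Thus $Y_f=h_f\gamma_5$, with $h_f=2s_f(\rho)v_f(\rho)$, and

$$
\Theta_\rho\chi:=\frac{\mathrm{tr}\,\gamma_5T_\rho[\chi]}{4(h_f-h_{f'})}+\gamma_5\,\frac{\mathrm{tr}\,T_\rho[\chi]}{4(h_f+h_{f'})}
\qquad\text{satisfies}\qquad \Theta_\rho E[\theta]=\theta . \tag{3.5}
$$

By (2.10), there is a length $\ell_0$ such that

$$
|h_f\pm h_{f'}|\ge C\rho^{-5+\epsilon}\quad\text{for }0<\rho\le\ell_0 . \tag{3.6}
$$

Choose $\ell\le\ell_0$, let $\rho(r)=\min(r,\ell)$, and abbreviate $\theta_r=\Theta_{\rho(r)}\chi$ and $\phi_r=\bar\Theta_{\rho(r)}\psi$. Our kernel is $K=L_{ff'}+\delta K$, with

$$
\boxed{\;\langle\psi,\delta K\chi\rangle=\int_0^\infty\! dr\,\Big\{\langle\psi,R[\theta_r]\rangle_r+\langle\bar R[\phi_r],\chi\rangle_r-\langle\bar E[\phi_r],R[\theta_r]\rangle_r\Big\}.\;} \tag{3.7}
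$$

For degenerate flavours $R=0$, and we set $\delta K=0$. Only the propagators and interactions already computed in [3] enter (3.7). Its denominators do not depend on $P$, so they introduce no poles.

### C. Properties of the kernel

(*i*) **Reciprocity.** Insert (2.6) and (2.9) into the last term of (3.7), and interchange $x$ and $y$ in two of the four resulting traces. For arbitrary $\phi$ and $\theta$,

$$
\begin{aligned}
\langle\bar E[\phi],R[\theta]\rangle_r=\int_{x,y}\delta(|x-y|-r)\Big\{&(d_f+d_{f'})^{\mu\nu}\,\mathrm{tr}\big[S_{f'}(y,x)\phi(x)\gamma_\mu S_f(x,y)\theta(y)\gamma_\nu\big]\\
&-\sum_{g=f,f'}d_g^{\mu\nu}\,\mathrm{tr}\big[S_g(y,x)\phi(x)\theta(x)\gamma_\mu S_g(x,y)\gamma_\nu\big]\Big\}.
\end{aligned} \tag{3.8}
$$

The right-hand side is invariant under $(f,\theta)\leftrightarrow(f',\phi)$. Hence

$$
\langle\bar E[\phi],R[\theta]\rangle_r=\langle\bar R[\phi],E[\theta]\rangle_r . \tag{3.9}
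$$

The first two terms of (3.7) are exchanged under $(f,\chi)\leftrightarrow(f',\psi)$, and the third is invariant by (3.9). So $K$ is reciprocal. Translation invariance of the propagators was not used.

(*ii*) **Ward–Takahashi identities.** For $\chi=E[\theta]$, Eq. (3.5) gives $\theta_r=\theta$ at every $r$. The last two terms of (3.7) then cancel by (3.9), and the first integrates to $\langle\psi,R[\theta]\rangle$. Thus $\delta K\,E[\theta]=R[\theta]$, which is (2.7).

Both identities (2.8) therefore hold for all momenta, with the bare inhomogeneous terms. The residue of the axial one at a pseudoscalar pole gives the mass formula [1]

$$
f_MM^2=(m_f+m_{f'})\,\kappa_M , \tag{3.10}
$$

where $f_M$ is the decay constant and $\kappa_M$ the pseudoscalar residue.

(*iii*) **Space-time symmetries.** Poincaré and parity invariance are manifest. Charge conjugation acts as $\chi^c(x,y)=C\chi(y,x)^TC^{-1}$. It maps $E[\theta]$ to $\bar E[-\tilde\theta]$ and $R[\theta]$ to $\bar R[-\tilde\theta]$. It also preserves both traces in (3.5), so it maps $\theta_r$ to $-\tilde\theta_r$. Hence (3.7) is invariant.

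In the rest frame, $\Theta_\rho\chi$ and $\langle\bar R[\phi],\chi\rangle_r$ are rotationally invariant functionals of $\chi$. Consequently, $\delta K$ vanishes in all channels with $J\ge1$.

(*iv*) **Ultraviolet finiteness.** For plane-wave $\theta$, Eq. (2.10) gives

$$
|R[\theta]|\le C|\theta|\,r^{-3-\epsilon},\qquad |E[\theta]|\le C|\theta|\,r^{-2-\epsilon},\qquad |\Theta_\rho\chi|\le C\rho^{2-\epsilon}\,|\chi|_\rho , \tag{3.11}
$$

where $|\chi|_\rho$ is the mean of $|\chi(u)|$ over the sphere $r=\rho$. The second bound holds because the $r^{-3}$ terms cancel, by $\gamma_n\theta=\tilde\theta\gamma_n$. The third follows from (3.6).

Take $\psi$ smooth and $\chi=O(r^{-2-\epsilon})$, the behaviour of an inhomogeneous vertex with its legs attached. Including the measure $r^3$, each integrand in (3.7) is then $O(r^{-\epsilon'})$, with $\epsilon'$ arbitrarily small. No counterterm is needed.

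This is the reason for letting $\rho$ shrink with $r$. At fixed $\rho$, the last term of (3.7) would contain a divergent quark loop.

## IV. Electromagnetic current

Introduce a photon field through $\gamma\cdot\partial\to\gamma\cdot(\partial+ie_f\,a)$, with $a_\mu(z)=a_\mu e^{iq\cdot z}$. As in [3], the photon does not couple to $D_{ff'}$. To first order,

$$
S_f[a]=S_f+a_\mu S_{f,\mu},\qquad S_{f,\mu}=-ie_f\,S_f\Gamma^f_\mu S_f, \tag{4.1}
$$

where $\Gamma^f_\mu$ is precisely the twelve-component vertex of [3].

Define $\mathcal H[a]=\mathcal H+a_\mu\mathcal H_\mu$ by inserting $S[a]$ into (2.4), (2.6), (2.9) and (3.3), keeping the numbers $h_f$ fixed. Normalize the on-shell solutions by $\langle\bar\chi,(\partial\mathcal H/\partial P_\mu)\chi\rangle=2P_\mu$. The form factor is then given by

$$
(P_{\rm in}+P_{\rm out})_\mu\,F(q^2)=\langle\bar\chi,\mathcal H_\mu\chi\rangle=\langle\bar\chi,\mathcal H^{\rm IA}_\mu\chi\rangle+\langle\bar\chi,\delta K_\mu\chi\rangle . \tag{4.2}
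$$

The first term consists of the two triangle diagrams of the impulse approximation,

$$
\mathcal H^{\rm IA}_\mu\chi=ie_f\,\Gamma^f_\mu\,\chi\,S_{f'}^{-1}+ie_{f'}\,S_f^{-1}\chi\,\Gamma^{f'}_\mu .
$$

The second is the two-body current,

$$
\begin{aligned}
\langle\bar\chi,\delta K_\mu\chi\rangle=\int_0^\infty\! dr\,\Big\{&\big\langle\bar\chi-\bar E[\phi_r],\,R_\mu[\theta_r]+R[\theta_{r,\mu}]\big\rangle_r
+\big\langle\bar R_\mu[\phi_r]+\bar R[\phi_{r,\mu}],\,\chi\big\rangle_r\\
&-\big\langle\bar E_\mu[\phi_r]+\bar E[\phi_{r,\mu}],\,R[\theta_r]\big\rangle_r\Big\}.
\end{aligned} \tag{4.3}
$$

Each of $E$, $R$, $\theta_r$ and $\phi_r$ is linear in its explicit propagators, and the index $\mu$ denotes the replacement $S_g\to S_{g,\mu}$.

(*i*) **Conservation.** Under $a\to a-\partial\lambda$, one has $S_f(x,y)\to e^{ie_f\lambda(x)}S_f(x,y)e^{-ie_f\lambda(y)}$. Let $U\chi=e^{ie_f\lambda(x)}\chi\,e^{-ie_{f'}\lambda(y)}$.

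In (3.3) the phases at $y$ cancel, so $\theta_r(z)$ transforms as a local field of charge $e=e_f-e_{f'}$. It follows that $E[\theta_r]$ and $R[\theta_r]$ transform like $\chi$, and therefore $\mathcal H[a-\partial\lambda]=U\mathcal H[a]U^{-1}$. At first order this reads

$$
q_\mu\mathcal H_\mu=\big[\mathcal H,\;e_fe^{iq\cdot x}-e_{f'}e^{iq\cdot y}\big]. \tag{4.4}
$$

The commutator vanishes between solutions of (2.4), so the current is conserved. Since $e_f$ and $e_{f'}$ are arbitrary, this holds for each flavour separately.

The impulse term alone satisfies (4.4) for each flavour only if $K$ commutes with all functions of $x$ and $y$. That is the case excluded in Sec. III A, so a two-body current is unavoidable.

(*ii*) **Charge.** A constant field is a gauge transformation with $\lambda=-a\cdot z$. Write $e_fx-e_{f'}y=eX+e'u$, where $e'=(1-\eta)e_f+\eta e_{f'}$. Then

$$
\mathcal H_\mu\big|_{q=0}=e\,\frac{\partial\mathcal H}{\partial P_\mu}+ie'\,[\mathcal H,u_\mu]. \tag{4.5}
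$$

The commutator again drops out on shell. Hence $F(0)=e$, for every $\ell$ and $\eta$.

(*iii*) **Chiral identities in the presence of the photon.** Equations (2.9), (3.4) and (3.9) hold for $S[a]$. The traces $\mathrm{tr}\,Y_f$ and $\mathrm{tr}\,\gamma_5Y_f$ are gauge invariant and carry no Lorentz index. A term linear in $a$ would have to be proportional to $q\cdot a$, which gauge invariance forbids.

So (3.5), and with it (2.7), holds through first order in the photon field. The same current is therefore compatible with the flavour-changing WTIs as well.

## V. Results

Equations (3.7), (4.2) and (4.3) define exactly symmetric form factors $F_\ell$. We now relate them to the ladder results $F_L$ of [3].

(*i*) **Unchanged form factors.** For degenerate flavours $\delta K=\delta K_\mu=0$, so $F_\ell=F_L$. This covers the $\pi$, $\eta_c$ and $\eta_b$. For $J\ge1$ we have $\theta_r=\phi_r=0$, and the remaining terms of (4.3) pair the state with a $J=0$ function. The elastic form factors of vector mesons are therefore unchanged too.

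(*ii*) **Open-flavour pseudoscalars.** We make two assumptions in addition to (2.10).

- (a) The Euclidean integrals exist on shell. Precisely, for some $\eta$ and all complex momenta near the Breit-frame values, $S_f(u)e^{-i\eta P\cdot u}$ and $S_{f'}(u)e^{i(1-\eta)P\cdot u}$ decay exponentially, as do their counterparts with $S_{g,\mu}$. On the corresponding momentum contours, $|S^{\pm1}|\le C(1+|k|)^{\mp1}$ and $|\Gamma_\mu^g|\le C$.
- (b) The ladder state is simple: the on-shell null space of $\mathcal H_L$ is one-dimensional, and the normalization integral does not vanish.

*Then, for small $\ell$, the symmetric equation has a unique nearby state, and for every $\epsilon>0$*

$$
M_\ell^2-M_L^2=O(\ell^{2-\epsilon}),\qquad F_\ell(q^2)-F_L(q^2)=O(\ell^{2-\epsilon}). \tag{5.1}
$$

*The estimate is locally uniform in $q$.* By Cauchy's formula around $q=0$, it also holds for the charge radius.

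For the proof, let $\|\cdot\|_\sigma$ be the norm of the Sobolev space $H^\sigma$ in the variable $u$. We use the trace inequality on spheres [17] and Hardy's inequality [18] in four dimensions,

$$
|\chi|_r\le C\,r^{\sigma-2}\|\chi\|_\sigma\quad(\tfrac12<\sigma<2),\qquad
\|r^{-\sigma}\chi\|_{L^2}\le C\|\chi\|_\sigma\quad(0\le\sigma<2). \tag{5.2}
$$

Below, $1\le\sigma<2$, and the arbitrarily small $\epsilon$ may change from line to line.

*First, the correction is small.* Equations (3.11) and (5.2) give $|\theta_r|\le C\rho^{\sigma-\epsilon}\|\chi\|_\sigma$, and likewise for $\phi_r$. By (a), $E$ and $R$ carry a factor $e^{-\delta r}$ with $\delta>0$. Hence

$$
\frac{|\langle\psi,\delta K\chi\rangle|}{\|\psi\|_\sigma\|\chi\|_\sigma}
\le C\int_0^\infty\! dr\,e^{-\delta r}\Big[r^{\sigma-2-\epsilon}\rho^{\sigma-\epsilon}+r^{-2-\epsilon}\rho^{2\sigma-\epsilon}\Big]\le C\,\ell^{\sigma-\epsilon}. \tag{5.3}
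$$

The last step follows by splitting the integral at $r=\ell$ and using $2\sigma-1\ge\sigma$.

The same bound holds for $\delta K_\mu$, because $S_{g,\mu}=O(r^{-2-\epsilon})$ preserves each estimate in (3.11). It holds for $\partial_P\delta K$ by analyticity in $P$.

*Second, ladder solutions are regular.* By (a), the first term of (2.4) is an isomorphism $H^\sigma\to H^{\sigma-2}$. Split $D_{ff'}$ at a small radius $r_1$. By Hardy's inequality, the inner part has norm at most $C\sup_{r<r_1}r^2|D_{ff'}|$, which tends to zero with $r_1$. The outer part is bounded and vanishes at infinity, so it is compact. Thus $\mathcal H_L$ is Fredholm of index zero for every $\sigma$.

As $\sigma$ increases, the null space can only shrink and the cokernel can only grow. Since the index is fixed, both are constant. Any $H^1$ solution of $\mathcal H_L\xi=j$ with $j\in H^{\sigma-2}$ therefore lies in $H^\sigma$.

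*Third, we apply analytic perturbation theory* [19] to $\mathcal H_L+t\,\delta K$, with current $\mathcal H_\mu^{\rm IA}+t\,\delta K_\mu$. By (b), and by (5.3) with $\sigma=1$, the mass and form factor are analytic and uniformly bounded for $|t|\le c\,\ell^{-1+\epsilon}$. Cauchy's estimate gives

$$
F_\ell-F_L=\frac{dF}{dt}\Big|_{t=0}+O(\ell^{2-\epsilon}), \tag{5.4}
$$

and similarly for $M^2$.

At $t=0$ one has $dM^2/dt=\langle\bar\chi,\delta K\chi\rangle$ and

$$
\mathcal H_L\,\frac{d\chi}{dt}=-\Big(\delta K+\frac{dP}{dt}\cdot\partial_P\mathcal H_L\Big)\chi .
$$

Insert this into (4.2) and the normalization condition, and let the reduced inverse of $\mathcal H_L$ act on the other factor. Then $dF/dt$ becomes a finite sum of matrix elements of $\delta K$, $\partial_P\delta K$ and $\delta K_\mu$. Their arguments are ladder wave functions, or ladder solutions with sources $\mathcal H^{\rm IA}_\mu\chi$, $\partial_P\mathcal H_L\chi$ and their conjugates.

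By the second step, all these functions lie in $H^\sigma$ for every $\sigma<2$. Equation (5.3) with $\sigma$ close to 2 completes the proof of (5.1).

Assumption (a) describes the states that [3] solves directly on shell, namely $K$, $D$ and $D_s$. Under (a) and (b), the radii found there for the charged states, 0.568, 0.428 and 0.368 fm, are reproduced to any prescribed accuracy by an exactly symmetric truncation.

For $B$, $B_s$ and $B_c$, Ref. [3] reaches the mass shell through a pole parametrization. The identities of Secs. III and IV persist under analytic continuation, but we have not proved (5.1) outside the domain (a).

(*iii*) **Size of the correction.** We have not computed the constant in (5.1). The following is an estimate, not a bound.

For small $\ell$, Eq. (3.5) makes $\theta_\ell$ the $\gamma_5$ component of $\chi$ divided by $s_f+s_{f'}$. Moreover, $\mathcal H_LE=b-R$ implies $\langle\bar\chi,R[\theta]\rangle=\langle\bar\chi,b[\theta]\rangle$, which is the amount by which the ladder state violates (3.10). To first order in the relative violation $\delta_M$,

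$$
\frac{|M_\ell-M_L|}{M_L}\approx\zeta\,\delta_M,\qquad
\zeta=\frac{\pi^2\ell^2f_M^2M^2}{N_c\,(m_f+m_{f'})^2}, \tag{5.5}
$$

with running masses at the scale $1/\ell$, in the convention $f_\pi=130$ MeV.

Take $1/\ell=4.3$ GeV, the renormalization point of [3], and the masses and decay constants of [4]. Then $\zeta\approx0.1$ for $K$, $0.02$ for $D$ and $0.03$ for $D_s$. A violation $\delta_M=10\%$ would thus be removed at the cost of about 4 MeV in the $D$ mass.

(*iv*) **Kaons and the chiral limit.** The limits $\ell\to0$ and $m_f,m_{f'}\to0$ do not commute. We now fix $\ell$ and derive the leading term of the formal expansion in the quark masses, without a remainder estimate.

The Goldstone wave function satisfies $\chi_0|_{P=0}=c\,E[\gamma_5]$, with $c\propto1/f_\pi$ [1]. The amplitude of $\Theta_\rho\chi_0$ depends on $P$ only through $P^2=0$. Hence, for every $\rho$,

$$
\Theta_\rho\chi_0=\theta_\pi:=c\,\gamma_5e^{iP\cdot z},
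$$

and similarly $\bar\Theta_\rho\bar\chi_0=\phi_\pi$.

At first order $d_f=-d_{f'}$, since their sum is proportional to $(A_f-A_{f'})^2$. For axial $\theta$, the function $R[\theta]$ is then odd under charge conjugation, whereas $\chi_0$ and $E[\theta]$ are even. The last two terms of (3.7) vanish, and

$$
\delta K\chi_0=R[\theta_\pi],\qquad \delta M^2=0,\qquad \delta\chi=-\mathcal H_L^{-1}R[\theta_\pi]. \tag{5.6}
$$

The inverse acts in the $0^{--}$ channel, which contains no Goldstone pole.

In (4.3), the terms with $\theta_{r,\mu}$ and $\phi_{r,\mu}$ vanish for the same reason. The remaining terms containing $\bar E$ form the photon derivative of (3.8). Its first line vanishes with $d_f+d_{f'}$. Its second line has no term linear in $a$, by the argument of Sec. IV(*iii*). The correction to the current is therefore

$$
\delta J_\mu=\big\langle\bar\chi_0,\,R_\mu[\theta_\pi]+\mathcal H^{\rm IA}_\mu\delta\chi\big\rangle+\big\langle\bar R_\mu[\phi_\pi],\chi_0\big\rangle+\big\langle\delta\bar\chi,\mathcal H^{\rm IA}_\mu\chi_0\big\rangle . \tag{5.7}
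$$

The length $\ell$ has dropped out, so (5.7) contains no free parameter.

This correction restores a low-energy theorem. At $P=0$ the term $b[\gamma_5]$ is even under charge conjugation. The odd first-order parts of $\mathcal H\chi=0$ and $\mathcal HE[\gamma_5]=b[\gamma_5]$ are then the same equation. The odd part of the amputated kaon amplitude must consequently be

$$
i\,c\,\big[A_f(p^2)-A_{f'}(p^2)\big]\,\gamma\cdot p\,\gamma_5 . \tag{5.8}
$$

The ladder amplitude misses this Goldberger–Treiman relation by the amputated $\delta\chi$, which is of the same order in $m_f-m_{f'}$ as (5.8) itself.

Finally, (5.7) is linear in the charges and in $m_f-m_{f'}$, and it must change sign under $f\leftrightarrow f'$. It is thus proportional to $(e_f+e_{f'})(m_f-m_{f'})$, which gives

$$
\delta F_{K^0}(q^2)=-2\,\delta F_{K^+}(q^2). \tag{5.9}
$$

The combination $2F_{K^+}+F_{K^0}$ of [3] is protected at this order. In contrast, the correction enters $F_{K^0}$, and the baryonic form factors of [5], at the same order as these quantities themselves.

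## VI. Conclusions

We have obtained electromagnetic form factors of heavy-light mesons from a flavour-dependent interaction, with the vector WTI, the axial WTI, reciprocity and current conservation all exact. No kernel depending only on the exchanged momentum can achieve this. The required addition to the kernel, Eq. (3.7), and its two-body current, Eq. (4.3), are built from the propagators and vertices already available in [3].

The WTIs do not determine the kernel uniquely, and $\ell$ represents part of that freedom. Within the Euclidean domain, Eq. (5.1) shows that the phenomenology of [3] can be retained with no symmetry violation. It also shows that these identities alone cannot select among ladder models at finite quark masses, or bound their distance from QCD. Near the chiral limit they are more restrictive, and our kernel gives the parameter-free correction (5.7). Its numerical evaluation for the neutral kaon is the natural next step.

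## References

[1] P. Maris, C. D. Roberts and P. C. Tandy, Phys. Lett. B **420**, 267 (1998).

[2] P. Maris and P. C. Tandy, Phys. Rev. C **62**, 055204 (2000).

[3] A. S. Miramontes, J. Papavassiliou and J. M. Pawlowski, Eur. Phys. J. C **85**, 1390 (2025), arXiv:2508.20631; see also arXiv:2604.00974.

[4] F. Gao, A. S. Miramontes, J. Papavassiliou and J. M. Pawlowski, Phys. Lett. B **863**, 139384 (2025), arXiv:2411.19680.

[5] A. S. Miramontes, J. M. Morgado and J. Papavassiliou, arXiv:2604.00959.

[6] Y.-Z. Xu, JHEP **07** (2024) 118, arXiv:2402.06141.

[7] M. Chen and L. Chang, Chin. Phys. C **43**, 114103 (2019), arXiv:1903.07808.

[8] T. Hilger, M. Gómez-Rocha, A. Krassnigg and W. Lucha, Eur. Phys. J. A **53**, 213 (2017), Appendix D.

[9] D. Binosi, L. Chang, J. Papavassiliou, S.-X. Qin and C. D. Roberts, arXiv:1601.05441.

[10] H. J. Munczek, Phys. Rev. D **52**, 4736 (1995).

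[11] M. Gómez-Rocha, T. Hilger and A. Krassnigg, Phys. Rev. D **92**, 054030 (2015); M. N. Ferreira, A. S. Miramontes, J. M. Morgado and J. Papavassiliou, arXiv:2604.07221.

[12] S.-X. Qin and C. D. Roberts, arXiv:2009.13637; Z.-N. Xu et al., arXiv:2208.13903.

[13] P. Qin, S.-X. Qin and Y.-X. Liu, Phys. Rev. D **101**, 114014 (2020), arXiv:1912.05902.

[14] M. J. D. Powell, "A new algorithm for unconstrained optimization", in *Nonlinear Programming* (Academic Press, 1970).

[15] V. Janiš and J. Kolorenč, Eur. Phys. J. B **89**, 170 (2016).

[16] F. Gross and D. O. Riska, Phys. Rev. C **36**, 1928 (1987); A. N. Kvinikhidze and B. Blankleider, Phys. Rev. C **60**, 044003 (1999).

[17] N. Bez, S. Machihara and M. Sugimoto, arXiv:1409.5847.

[18] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII.
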